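# Edge-primitive 2-arc-transitive graphs with insoluble edge-stabilisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Liao and Lu classified the edge-primitive 2-arc-transitive graphs with soluble edge-stabilisers. We extend the classification to all edge-stabilisers that are not almost simple. Apart from complete and complete bipartite graphs, the insoluble case gives only the Livingstone graph and five families of Lie type. As a consequence, the classification of edge-primitive 3-arc-transitive graphs begun by Giudici and King is reduced to valency 7 with exceptional socle.

## 1. Introduction

Throughout, $\Gamma$ is a finite connected graph of valency $d\ge3$ that is not complete bipartite, and $G\le \operatorname{Aut}\Gamma$ is primitive on edges and transitive on 2-arcs. Fix an edge $e=\{u,v\}$. Lu [Lu] proved that $G$ is almost simple. Let $T$ be its socle.

The best previous classifications are as follows.

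* Weiss [W1] and Guo, Feng and Li [GFL] treated $d\le5$. Giudici and Li [GL] treated $T=\mathrm L_2(q)$.
* Li and Zhang [LZ] treated 4-arc-transitive graphs. Here, and for $d\le5$, the group $G_e$ is soluble.
* Han, Liao and Lu [HLL] treated the remaining graphs with $G_e$ soluble.
* Giudici and King [GK] treated 3-arc-transitive graphs when $T$ is alternating or sporadic, and when $T$ is classical and $G_v$ is faithful on $\Gamma(v)$. They left open the unfaithful classical case and the exceptional groups.

We weaken the hypothesis "$G_e$ is soluble" to "$G_e$ is not almost simple".

**Theorem 1.** *Suppose that $G_e$ is not almost simple. Then either $G_e$ is soluble, or $(\Gamma,G)$ is in the following table.*

| Row | $\Gamma$ | Group | $d$ |
|---|---|---|---|
| 1 | complete graph $\mathsf K_n$, $n\ge7$ | $G=\mathrm S_n$ | $n-1$ |
| 2 | $\mathsf K_{22}$ | $T=\mathrm M_{22}$ | $21$ |
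| 3 | Livingstone graph | $G=\mathrm J_1$ | $11$ |
| 4 | point–hyperplane non-incidence graph of $\mathbb F_q^{m+1}$ | $T=\mathrm L_{m+1}(q)$ | $q^m$ |
| 5 | point–hyperplane incidence graph of $\mathbb F_q^{m+2}$ | $T=\mathrm L_{m+2}(q)$ | $\frac{q^{m+1}-1}{q-1}$ |
| 6 | inclusion graph of $m$- and $(m+1)$-spaces of $\mathbb F_q^{2m+1}$ | $T=\mathrm L_{2m+1}(q)$ | $\frac{q^{m+1}-1}{q-1}$ |
| 7 | dual polar graph $D_{m+1}(q)$, $m\ge3$ | $T=\mathrm P\Omega^+_{2m+2}(q)$ | $\frac{q^{m+1}-1}{q-1}$ |
| 8 | line–plane incidence graph of the building $F_4(q)$, $q\ge4$ even | $T=F_4(q)$ | $q^2+q+1$ |

*Here $m\ge2$ and $(m,q)\ne(2,2),(2,3)$. In rows 4–8, $G$ is any group with socle $T$ that interchanges the two parts of $\Gamma$. Conversely, every pair in the table is edge-primitive and 2-arc-transitive, with $G_e$ insoluble.*

**Corollary 2.** *Suppose only that $G_e$ is insoluble.*

1. *If $G_v$ is unfaithful on $\Gamma(v)$, then $\Gamma$ is in one of rows 4–8.*
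2. *If $G$ is transitive on 3-arcs, then either $\Gamma$ is in row 6 or 8, or $d=7$ and $G_v\cong\mathrm A_7$ or $\mathrm S_7$. In rows 6 and 8, $G$ is transitive on 3-arcs.*

Given the earlier work, the only edge-primitive 3-arc-transitive graphs still to be determined have valency 7, vertex-stabiliser $\mathrm A_7$ or $\mathrm S_7$, and exceptional socle. We do not classify the 2-arc-transitive graphs with $G_e$ almost simple.

**Remark.** Our proofs do not use [HLL]. When the lists are combined, Table 1 of its arXiv version needs two amendments.

* It omits the Gewirtz graph, for which $(G,G_v,G_e,d)=(\mathrm L_3(4),\mathrm A_6,3^2{:}\mathrm Q_8,10)$.
* Its two Baby Monster rows should be deleted. The soluble groups listed there have a central involution, so they lie properly in involution centralisers and are not maximal.

We use Atlas notation, with $\mathrm L^+=\mathrm L$ and $\mathrm L^-=\mathrm U$. We write $X^\infty$ for the soluble residual of $X$, $E(X)$ for its layer and $F^*(X)$ for its generalised Fitting subgroup. The proof uses published classifications of 2-transitive groups and of maximal subgroups. The information extracted from them is stated where it is needed.

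## 2. Local structure

Put $H=G_v$, $K=G_e$ and $A=G_{uv}=H\cap K$. Then $K$ is a core-free maximal subgroup, $G=TK$ and $|K:A|=2$. Fix $g\in K\setminus A$.

Let $N$ be the kernel of $H$ on $\Gamma(v)$, so that $N^g$ is the kernel at $u$. Bars denote images in $H/N$. Thus $\bar H$ is 2-transitive with point stabiliser $\bar A$. Put $D=K^\infty=A^\infty$. Since $G/T$ is soluble, $D\le H^\infty\le T$.

**Lemma 2.1.**

(a) *If $1\ne X\trianglelefteq K$, then $N_G(X)=K$. In particular, $H$ does not normalise $X$. Every proper subgroup of $T$ normalised by $K$ lies in $K$.*

(b) *$T_v$ is a proper subgroup of $T$ whose image contains $\operatorname{soc}\bar H$, and $|T_v|=d|T_{uv}|$. Also $|T_e:T_{uv}|\le2$, with equality if $T_e$ is maximal in $T$.*

*Proof.* Part (a) follows from the maximality of $K$.

The group $T$ is edge-transitive. If $T_v\le N$, connectivity gives $T_v=1$, and then $\Gamma$ has no more edges than vertices, contrary to $d\geq 3$. So the image of $T_v$ is a nontrivial normal subgroup of $\bar H$. It therefore contains the transitive socle. We have $T_v\neq T$ because $H$ is core-free. Finally, if $T_e=T_{uv}$, then $T_e<T_v<T$. ∎

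We use the following theorem of Weiss and Trofimov–Weiss [W2, TW], also stated in [Lu, §2].

> If $N\cap N^g\neq1$, then it is a $p$-group, and $\bar H$ has a normal subgroup $\mathrm L_n(p^f)$ acting on projective points.

Since $A/(N\cap N^g)$ is a subdirect product of two copies of $\bar A$, the group $K$ is soluble exactly when $\bar A$ is.

**Until Section 6, assume that $K$ is insoluble and not almost simple.** By the classification of 2-transitive groups [Ca, Tables 7.3 and 7.4], $\bar H$ has one of four types. In each, $q$ denotes a power of a prime $p$.

* **Type P.** Here $\operatorname{soc}\bar H=\mathrm L_{m+1}(q)$ acts on points, with $m\geq 2$ and $(m,q)\ne(2,2),(2,3)$. We have $\bar A=W{:}\Lambda$, where $W=\mathbb F_q^m$ and $\mathrm{SL}_m(q)\le\Lambda\le\Gamma\mathrm L_m(q)$.
* **Type S.** Both $\bar H$ and $\bar A$ are almost simple. The pair $(\operatorname{soc}\bar H,\bar D)$ is $(\mathrm A_d,\mathrm A_{d-1})$ with $d\ge6$, or $(\mathrm{Sp}_{2m}(2),\Omega^\pm_{2m}(2))$ with $m\ge3$, or one of
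$$(\mathrm L_2(11),\mathrm A_5),\ (\mathrm A_7,\mathrm L_2(7)),\ (\mathrm M_{11},\mathrm A_6),\ (\mathrm M_{11},\mathrm L_2(11)),\ (\mathrm M_{12},\mathrm M_{11}),$$
$$(\mathrm M_{22},\mathrm L_3(4)),\ (\mathrm M_{23},\mathrm M_{22}),\ (\mathrm M_{24},\mathrm M_{23}),\ (\mathrm{HS},\mathrm U_3(5)),\ (\mathrm{Co}_3,\mathrm{McL}).$$
* **Type A.** The group $\bar H$ is affine of degree $q^m$, $\bar D$ is quasisimple, and $C_{\bar A}(\bar D)\le\mathbb F_q^\times$. The group $\bar D$ is one of $\mathrm{SL}_m(q)$; $\mathrm{Sp}_m(q)'$; $G_2(q)'$ with $m=6$ and $p=2$; $\mathrm A_7$ with $d=2^4$; $\mathrm{SL}_2(13)$ with $d=3^6$; or $\mathrm{SL}_2(5)$ with $m=2$ and $q\in\{9,11,19,29,59\}$.
* **Type X.** The group $\bar H$ is affine of degree $3^4$, $p=3$, and $\bar A=2^{1+4}.\mathrm A_5$ or $2^{1+4}.\mathrm S_5$.

Outside type P we have $N\cap N^g=1$, so $A$ is itself subdirect in $\bar A\times\bar A$.

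**Lemma 2.2.** *In type P, put $Q=O_p(A)$.*

(a) *$F^*(A)=Q$, $\bar Q=W$, and $A/Q$ is subdirect in $\Lambda\times\Lambda$. Hence $K$ has one or two nonabelian composition factors, each $\mathrm L_m(q)$, and the soluble radical of $A/Q$ embeds in $(\mathbb F_q^\times)^2$. Also $O_p(T_e)\ne1$.*

(b) *If $N\ne1$, then $O_p(T_v)\ne1$, and $O_p(T_{uv})$ has an elementary abelian quotient of order $q^{2m}$.*

*Proof.* (a) The two local actions give a map $A\to\Lambda\times\Lambda$ with subdirect image. Its kernel is a $p$-group and $O_p(\Lambda)=1$, so the kernel is $Q$. Since $F^*(\bar A)=W$, the group $O^p(F^*(A))$ lies in the $p$-group $N\cap N^g$, and so is trivial. Thus $F^*(A)=Q\ne1$.

If $Q\le N$, then $Q=O_p(N)$ is normal in both $H$ and $K$, contrary to Lemma 2.1(a). So $\bar Q=W$, and $1\neq[Q,D]\le O_p(T_e)$.

(b) Put $Q_v=Q\cap N=O_p(N)$. It is nontrivial because $F^*(N)\le Q$. By Lemma 2.1(a), $Q_v\ne Q_v^g$. Both $Q/Q_v$ and $Q/Q_v^g$ are nontrivial irreducible $D$-modules of order $q^m$. Hence $Q/(Q_v\cap Q_v^g)$ is their direct product. This quotient is covered by $[Q,D]\le T$. Moreover $1\ne[Q_v,D]\le Q_v\cap T\le O_p(T_v)$. ∎

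In type X, the embedding $A\le\bar A\times\bar A$ shows similarly that $F^*(A)=O_2(A)$ and $O_2(T_e)\ne1$. The composition factors of $K$ are then cyclic groups of order 2 and one or two copies of $\mathrm A_5$.

**Lemma 2.3.** *In types A and X, $H=P{:}A$, where $P\le T$ is elementary abelian of order $d$ and $A$ is transitive on $P\setminus\{1\}$.*

*Proof.* Since $O_p(\bar A)=1$, we have $O_p(A)=1$. The image of $C_H(N)$ in $\bar H$ is nontrivial: this is clear if $N=1$, and otherwise it follows from $N^g\le C_H(N)$.

Let $C$ be the preimage of $\operatorname{soc}\bar H$ in $C_H(N)$. It is a central extension of a $p$-group by the $p'$-group $Z(N)$. So $P=O_p(C)$ is normal in $H$ and maps isomorphically onto $\operatorname{soc}\bar H$. Finally $P=[P,D]\le T$. ∎

**Lemma 2.4.** *One of the following cases holds.*

* **(I)** *The type is P or X, and $E(K)=1$.*
* **(II)** *$D=D_1\times D_2$, where $D_1\cong\bar D$ and $D_2=D_1^g$. The index $|K:D|$ divides $2|\bar A:\bar D|^2$. Moreover, $C_T(D_1)$ has a perfect subgroup that properly contains $D_2$ and maps onto $\bar H^\infty$.*
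* **(III)** *$N=1$, $A$ is almost simple, and $K=\langle t\rangle\times A=C_G(t)$ for an involution $t$ with $C_G(D)=\langle t\rangle$.*
* **(IV)** *The type is A with $q>2$, $D\cong\bar D$, and $C_A(D)\ne1$.*

*In cases II–IV, $C_A(D)$ is trivial in type S and embeds in $(\mathbb F_q^\times)^2$ in type A.*

*Proof.* We may assume that the type is S or A. The last assertion holds because $C_A(D)$ embeds in $C_{\bar A}(\bar D)^2$. Note that $N$ is isomorphic to a normal subgroup of $A/N^g\cong\bar A$.

Suppose that $N$ is insoluble. Then $D_1=N^\infty\cong\bar D$ and $D=D_1\times D_1^g$, and the bound on $|K:D|$ follows. Since $D_1\trianglelefteq H$, the normal closure of $D_2$ in $H$ centralises $D_1$. It maps onto the normal closure of $\bar D$ in $\bar H$, which is $\bar H^\infty$. This is case II.

Suppose that $N$ is soluble. Then $D\cap N$ and $D\cap N^g$ are central in $D$, so $D$ is quasisimple with $Z(D)\le Z(\bar D)^2$. In type S this centre is trivial. In type A it is a $p'$-group, and it is cyclic because the $p'$-part of the Schur multiplier of $\bar D/Z(\bar D)$ is cyclic. So $D\cap N$ and $D\cap N^g$, which have equal order, coincide and are trivial. Hence $D\cong\bar D$.

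If $C_A(D)\ne1$, we have case IV. Otherwise $A$ is almost simple, so $N=1$. As $K$ is not almost simple, $|C_K(D)|=2$, and Lemma 2.1(a) gives case III. ∎

## 3. Alternating and sporadic socles

For $T=\mathrm A_5$, $\mathrm A_6$ and ${}^2F_4(2)'$, every core-free maximal subgroup of $G$ is soluble or almost simple [At]. We exclude these groups from now on.

**Proposition 3.1.** *If $T=\mathrm A_n$, then row 1 holds.*

*Proof.* We go through the O'Nan–Scott classes for $K$ [LPS]. The intransitive and imprimitive arguments are similar to those in [GK, §2].

*Intransitive.* Let $K=(\mathrm S_k\times\mathrm S_{n-k})\cap G$ with $k<n/2$. Then $H\ge\mathrm A_k\times\mathrm A_{n-k}$. If $H$ were transitive, it would be primitive and contain a 3-cycle, so it would contain $T$. Thus $H$ is intransitive. As $H\not\le K$, we get $k=2$ and $H\ge\mathrm A_{n-1}$. Since $K$ is not almost simple, $G=\mathrm S_n$. Now $|K:H\cap K|=2$ gives $H=\mathrm S_{n-1}$ and $\Gamma=\mathsf K_n$.

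*Imprimitive with at least three blocks.* Insolubility gives $n\ge10$. The subgroup $O^2(K)\le A$ is transitive, has a unique nontrivial block system, and contains a 3-cycle or a double transposition. So $H$ is primitive, and it contains $T$ by Jordan's theorems. This is a contradiction.

*Imprimitive with two blocks, product action, or diagonal.* Here $K$ has at least two components, so case II holds. In each of these actions $C_{\mathrm S_n}(D_1)^\infty=D_2$, contradicting Lemma 2.4.

*Affine.* Let $K=\mathrm{AGL}_k(\ell)\cap G$ with $\ell$ prime. Case I holds. Type X is impossible, since $\mathrm L_k(2)\not\cong\mathrm A_5$. So $|O_p(A)|=q^m=n$, and $N=1$ by Lemma 2.2(b). Thus $\mathrm L_{m+1}(q)$ is a proper subgroup of $\mathrm A_{q^m}$. But its minimal permutation degree exceeds $q^m$, except for $\mathrm L_4(2)\cong\mathrm A_8$, which is not proper. ∎

**Proposition 3.2.** *If $T$ is sporadic, then row 2 or 3 holds.*

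*Proof.* We use the lists of maximal subgroups in [Wi, DLP] and the centraliser orders in [At].

**Case I.** For every maximal subgroup with the composition factors and generalised Fitting subgroup required in Section 2, $T_e$ is maximal in $T$. So $|T_e:T_{uv}|=2$ and $|T_v|=d|T_e|/2$. In type P, the order of $T_{uv}/O_p(T_{uv})$ is also divisible by $|\mathrm{GL}_m(q)|/(m+1,q-1)$, by Lemma 2.1(b). These conditions and Lemma 2.2(a) leave the following candidates.

| $T$ | $T_e$ | $(m,q)$ | order of $T_v$ in type P |
|---|---|---|---|
| $\mathrm M_{22}$ | $2^4{:}\mathrm S_5$ | $(2,4)$ | $2^6\cdot3^2\cdot5\cdot7$ |
| $\mathrm M_{23}$ | $2^4{:}(3\times\mathrm A_5){:}2$ | $(2,4)$ | $2^6\cdot3^3\cdot5\cdot7$ |
| $\mathrm{HS}$ | $4.2^4{:}\mathrm S_5$ | $(2,4)$ | $2^8\cdot3^2\cdot5\cdot7$ |
| $\mathrm{Ru}$ | $2^{1+4+6}.\mathrm S_5$ | $(2,4)$ | $2^{13}\cdot3^2\cdot5\cdot7$ |
| $\mathrm{HN}$ | $2^{1+8}.(\mathrm A_5\times\mathrm A_5).2$ | $(2,4)$ | $2^{13}\cdot3^3\cdot5^2\cdot7$ |
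| $\mathrm{Suz}$ | $2^{2+8}{:}(\mathrm A_5\times\mathrm S_3)$ | $(2,4)$ | $2^{12}\cdot3^3\cdot5\cdot7$ |
| $\mathrm{Co}_2$ | $2^{4+10}.(\mathrm S_5\times\mathrm S_3)$ | $(2,4)$ | $2^{17}\cdot3^3\cdot5\cdot7$ |
| $\mathrm{Fi}_{23}$ | $[3^{10}].(2\times\mathrm L_3(3))$ | $(3,3)$ | $2^7\cdot3^{13}\cdot5\cdot13$ |
| $\mathrm{Fi}_{24}'$ | $[3^{13}].(2\times\mathrm L_3(3))$ | $(3,3)$ | $2^7\cdot3^{16}\cdot5\cdot13$ |
| $\mathrm M$ | $5^{3+3}.(2\times\mathrm L_3(5))$ | $(3,5)$ | not needed |

In type X, $3^5$ divides $|T_v|$ and $K$ has no composition factor of order 3. The only candidate is the one for $\mathrm{HN}$, where $2^{13}3^3$ again divides $|T_v|$.

* For $\mathrm M_{22}$ there are 22 vertices and $d=21$. This is row 2.
* For $\mathrm M_{23}$, $\mathrm{HS}$, $\mathrm{Ru}$ and $\mathrm{HN}$, no maximal subgroup has order divisible by $|T_v|$.
* For $\mathrm{Suz}$, $\mathrm{Co}_2$ and $\mathrm{Fi}_{24}'$, divisibility forces $T_v$ to have index 65 in $G_2(4)$, index 6 in $2^{1+8}{:}\mathrm{Sp}_6(2)$, and index 28 in $3^7.\Omega_7(3)$, respectively. The simple quotients have minimal degrees 416, 28 and 351, so no such subgroups exist.
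* For $\mathrm{Fi}_{23}$, $T_v$ lies in $\mathrm P\Omega_8^+(3){:}\mathrm S_3$ and contains a Sylow 3-subgroup. By the Borel–Tits theorem (Section 4), $T_v\cap\mathrm P\Omega_8^+(3)$ lies in a proper parabolic subgroup of triality-invariant type. None of these involves $\mathrm L_4(3)$.
* For $\mathrm M$, the group $O_5(T_{uv})$ is nonabelian of order $5^6$. So $N\neq1$, and Lemma 2.2(b) is contradicted.

**Case II.** The maximal subgroups whose nonabelian composition factors come from exactly two conjugate components are as follows.

* $(\mathrm S_5\times\mathrm S_5){:}2<\mathrm{He}.2$. Elements of order 5 in $\mathrm{He}$ have centraliser of order $300<|\bar H^\infty|$.
* $(\mathrm D_{10}\times(\mathrm A_5\times\mathrm A_5).2).2<\mathrm{Co}_1$. Here 5 divides $|C_A(D)|$.
* The normaliser of $\mathrm A_6\times\mathrm A_6$ in $\mathrm{HN}$ or $\mathrm{HN}.2$. Here $\bar H^\infty$ is $\mathrm A_7$, $\mathrm M_{11}$ or $2^4{:}\mathrm A_6$. In $\mathrm{HN}$, elements of order 7 and 11 have centralisers of order 420 and 22. No element of order 5 has centraliser of order divisible by $2^7$.
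* $(\mathrm S_6\times\mathrm S_6).4<\mathrm B$ and $(\mathrm L_2(11)\times\mathrm L_2(11)){:}4<\mathrm M$. Here $|K:D|$ is 16 and 4, while the bounds are 8 and 2.

Each contradicts Lemma 2.4.

**Case III.** The maximal subgroups $2\times A$, with $A$ an almost simple point stabiliser of a 2-transitive group, occur for
$$(G,A)=(\mathrm J_1,\mathrm A_5),\ (\mathrm M_{12},\mathrm S_5),\ (\mathrm{HS}.2,\mathrm S_8),\ (\mathrm{McL}.2,\mathrm M_{11}).$$

In $\mathrm J_1$, Lagrange's theorem forces $H=\mathrm L_2(11)$. The unique orbital graph of valency 11 is the Livingstone graph, giving row 3.

The group $\mathrm{HS}$ contains neither $\mathrm A_9$ nor $\mathrm{Sp}_6(2)$, and $\mathrm{McL}$ does not contain $\mathrm M_{12}$. This excludes the last two pairs.

In $\mathrm M_{12}$, Lagrange's theorem forces $H\cong\mathrm S_6$. Every $\mathrm A_6$ in $\mathrm M_{12}$ lies in an $\mathrm M_{11}$, so its elements of order 3 fix exactly three of the twelve points. They cannot commute with $t$, which is fixed-point-free.

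**Case IV.** The relevant maximal subgroups have $D=\mathrm{SL}_2(4)$, $\mathrm{SL}_2(8)$, $G_2(4)$ or $\mathrm{SL}_3(3)$. For none of them does $C_K(D)$ have a nontrivial subgroup of index at most 2 that embeds in $(\mathbb F_q^\times)^2$. ∎

## 4. Lie type: the defining characteristic

From now on, $T$ is of Lie type in characteristic $r$ and is not one of the groups already treated. We regard $\mathrm{PSp}_4(3)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\mathrm U_4(2)$, $\mathrm U_3(3)$ and $\mathrm L_2(8)$.

We use the Borel–Tits theorem [GLS, §3.1] in the following form.

> For each nontrivial $r$-subgroup $X\le T$ there is a proper parabolic subgroup $R$ with $X\le O_r(R)$ and $N_T(X)\le R$, such that $N_G(X)$ normalises $R$.

**Proposition 4.1.** *If $O_r(T_e)\ne1$, then one of rows 5–8 holds.*

*Proof.* By Borel–Tits and Lemma 2.1(a), $R=T_e$ is parabolic. Let $I$ be the set of nodes of its Levi factor in the (twisted) Dynkin diagram. Then $I\ne\emptyset$ because $R$ is insoluble. By maximality, the nodes outside $I$ form a single $K$-orbit. Since $F^*(R)=O_r(R)$, the type is P with $p=r$, or X with $r=2$.

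*Step 1: $O_r(T_v)\ne1$.* Suppose not.

In type P, Lemma 2.2(b) gives $N=1$. So $R$ has a Levi component of type $A_{m-1}(q)$, and $|O_r(R)|\le2q^m$. Adjoin to this component an adjacent node $\beta$, and consider the resulting subsystem of rank $m$. The positive root groups involving $\beta$ have total order greater than $2q^m$, unless the subsystem is $A_m(q)$, or $m=2$ and it is ${}^2A_3(q^{1/2})$. In those two cases the order is $q^m$. Any further node contributes at least two more root groups to $O_r(R)$. Hence $T=\mathrm L_{m+1}(q)$, or $m=2$ and $T=\mathrm U_4(q^{1/2})$. Neither has a proper subgroup $\mathrm L_{m+1}(q)$.

In type X, we get $N\cap T=1$, because $F^*(N\cap T)$ is a normal 2-subgroup of $T_v$. So $|T|_2=|R|_2\le2|\bar A|_2\le2^9$. As $R$ has a Levi component $\mathrm{SL}_2(4)$, the group $T$ is $\mathrm L_3(4)$, $\mathrm U_4(2)$ or $\mathrm{Sp}_4(4)$. None has order divisible by $3^5$, a contradiction.

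By Borel–Tits, $H$ therefore normalises a proper parabolic subgroup $R_1\ge T_v$.

*Step 2: $R\le R_1$.* Otherwise $R\cap R_1=T_{uv}$ has index 2 in $R$. Choose an apartment common to $R$ and $R_1$. The parabolic subgroup $(R\cap R_1)O_r(R)$ has index at most 2 in $R$, so it equals $R$. Hence $R_1$ contains the Levi factor of $R$, and it contains all root groups of $O_r(R)$ but one, say that of $\alpha$.

The roots of $R_1$ are those in a closed half-space, so $\alpha$ is simple. It is also fixed by the Weyl group of $I$. Thus $\alpha$ is a node outside $I$ that is not adjacent to $I$. But some node outside $I$ is adjacent to $I$, and these nodes form one orbit under a group preserving $I$. This is a contradiction.

*Step 3: identifying $\Gamma$.* The group $A$ normalises $R_1$. By Lemma 2.1(a), $K$ does not, since $T_v\not\le K$. As $R\le R_1$, it follows that $R\le A$.

So $T_{uv}=R$, and $T_v$ is a proper parabolic subgroup properly containing $R$. Its additional nodes form a nonempty proper $A$-invariant subset of the complement of $I$. That complement is a $K$-orbit of size at most 3, and $|K:A|=2$. Hence it is a pair $\{i,j\}$, and $T_v$ and $T_u$ have types $I\cup\{i\}$ and $I\cup\{j\}$. The graph $\Gamma$ is the incidence graph of these two classes of parabolic subgroups.

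The group $T_v\ge H^\infty$ is 2-transitive on the cosets of $R$. By the Bruhat decomposition, this holds exactly when the component of $I\cup\{i\}$ containing $i$ is of Dynkin type $A$ with $i$ as an end node. In Bourbaki's numbering, the pairs interchanged by a diagram symmetry behave as follows.

* In $A_{n-1}$, the pair $\{k,n-k\}$ with $k<n/2$ qualifies exactly when $k=1$ or $n=2k+1$.
* In $D_n$, the pair $\{n-1,n\}$ qualifies, as do its images under triality.
* In $F_4$ with $r=2$, the pair $\{2,3\}$ qualifies and $\{1,4\}$ does not.
* In $E_6$, neither $\{1,6\}$ nor $\{3,5\}$ qualifies.

These give rows 5–8. ∎

**Proposition 4.2.** *If $O_r(T_e)=1$ and $\bar H$ is affine with $p=r$, then row 4 holds.*

*Proof.* Apply Borel–Tits to the subgroup $P$ of Lemma 2.3. This gives an $H$-invariant proper parabolic subgroup $R\ge T_v$ with $P\le U=O_r(R)$.

The group $K$ normalises $M=R\cap R^g$, so $T_{uv}\le M\trianglelefteq T_e$ by Lemma 2.1(a). Thus $O_r(M)=1$, and so $U\cap R^g=U^g\cap R=1$. Hence $R$ and $R^g$ are opposite, with common Levi factor $M$. Moreover $M$ is insoluble, $N_T(M)=T_e$, and $|N_T(M):M|\le2$.

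We first exclude the exceptional diagram symmetries. In ${}^2B_2$ and ${}^2G_2$, proper Levi factors are soluble. For ${}^2F_4$, no maximal subgroup has the required form [Ma]. Suppose that $T$ has type $B_2$, $G_2$ or $F_4$ and that $G$ induces the diagram symmetry. Opposite parabolic subgroups are conjugate in these groups, so $G=TK$ preserves the type of $R$. Insolubility then forces $T$ to have type $F_4$, with $M$ of type $B_2$ or $A_1\tilde A_1$. The Weyl group gives $|N_T(M):M|\ge4$, a contradiction.

In the remaining cases, work in the ambient simple algebraic group. The *level* of a root is the sum of its coefficients on the simple roots outside the Levi factor. Let $h$ be the largest level, and let $Z\ne1$ be the subgroup of $U$ given by the roots of level $h$. Then $A$ normalises $Z$, and $Z^g$ is the corresponding subgroup of level $-h$.

Suppose that $h>1$. The roots of levels $0$ and $\pm h$ form a proper closed subsystem. So $\langle M,Z,Z^g\rangle$ is a proper $K$-invariant subgroup of $T$, and hence lies in $T_e$. Now $M$ and $Z$ normalise each other and intersect trivially. Thus $T_e=M\times Z$, contradicting $O_r(T_e)=1$.

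So $h=1$. That is, $R$ omits one node, and that node has coefficient 1 in the highest root. For $r=2$, types $B_n$ and $C_n$ give the same finite group, and no node has coefficient 1 in both. So these types do not occur for $r=2$. It follows that $U$ is an abelian minimal normal subgroup of $R$, and is one of:

* the $k\times(n-k)$ matrices, for $\mathrm L_n$;
* the Hermitian or symmetric $k\times k$ matrices with $k\ge2$, for $\mathrm U_{2k}$ or $\mathrm{PSp}_{2k}$;
* the alternating $k\times k$ matrices with $k\ge4$, for $\mathrm P\Omega_{2k}^+$;
* the natural orthogonal module of dimension $n-2\ge5$, for an orthogonal group of dimension $n$;
* the module of dimension 16 or 27, for $E_6$ or $E_7$.

Now $M$ normalises $R$ while $g$ does not, so $M\le A$. Thus $P$ is normal in $R=UM$, and $P=U$. By Lemma 2.3, all nonidentity elements of $U$ are conjugate in $G$, so they are all long root elements. In the list above, this happens only for $\mathrm L_n$ with $k\in\{1,n-1\}$.

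Therefore $T_v=R$ and $T_u=R^g$ are the stabilisers of a point and a complementary hyperplane, in some order. This is row 4. ∎

## 5. Lie type: the remaining cases

We may now assume that $O_r(T_e)=1$, and that $p\ne r$ in types P, A and X. In type X we also have $r\ne2$. We show that none of cases I–IV occurs.

Since $K$ is not almost simple, it is known. For classical groups we use Aschbacher's theorem, with the structures in [KL, Chapter 4]. The additional subgroups for $\mathrm{Sp}_4(2^f)$ and $\mathrm P\Omega_8^+$ are in [BHR, Tables 8.14 and 8.50]. For exceptional groups we use [LS1, Theorem 2], the maximal-rank tables [LSS, Tables 5.1 and 5.2], and the local subgroups in [CLSS, Theorem 1]. Below, $s$ denotes a power of $r$.

### 5.1. Case I

The insoluble non-parabolic maximal subgroups with $E(K)=1$ are of five kinds.

* **(a)** Stabilisers in classical groups of a decomposition into $k\ge5$ subspaces of equal dimension at most 4, with soluble base group.
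* **(b)** Class $\mathcal C_6$ subgroups in dimension $\ell^k$. Here $F^*(T_e)=\ell^{2k}$, on which $D$ induces $\mathrm{Sp}_{2k}(\ell)'$ or $\Omega^\pm_{2k}(2)$.
* **(c)** $T_e=2^{3+6}{:}\mathrm L_3(2)<\mathrm P\Omega^+_8(r)$, with $G$ inducing triality.
* **(d)** In exceptional groups, torus normalisers, and subgroups of type $A_1(s)^7.\mathrm L_3(2)$ or $A_1(s)^8.\mathrm{AGL}_3(2)$ with $s\le3$.
* **(e)** The exotic local subgroups, listed below.

*Type X in (a) and (b).* The composition factor $\mathrm A_5$ forces the natural module to have dimension $n\in\{4,5,10,15,20\}$. Let $\hat P$ be the full preimage of $P$ in $\mathrm{GL}_n(\overline{\mathbb F}_r)$. Its commutator form on $P=3^4$ is $D$-invariant, so it is nondegenerate or trivial.

If the form is nondegenerate, then 9 divides $n$, which is false. So $\hat P$ is abelian, and its weights lie in an affine space over the character group of $P$. By coprime action, $O_2(D)$ has a unique fixed point in this space. The group $D$ is transitive on the other 80 points. At least two weights occur, so $n\ge80$, a contradiction.

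*Type P in (a).* The group $D$ contains a subgroup $S\cong\mathrm A_k$ of block permutation matrices. It embeds in $\bar D/W=\mathrm{SL}_m(q)$, and $\mathrm A_k\cong\mathrm L_m(q)$. Thus $(k,m,q)=(5,2,4)$ or $(8,4,2)$.

The base group is a section of $X^k$ for a soluble group $X$, with $S$ permuting the factors. So its only possible nontrivial $S$-composition factor of even order is the heart of the permutation module $\mathbb F_2^k$. This heart is absolutely irreducible for $k=5$ and has dimension 6 for $k=8$. In neither case is it $W$, a contradiction.

*Type P in (b).* Here $\ell=p$ and $W=\ell^{2k}$. The orthogonal modules for $\Omega_4^-(2)\cong\mathrm{SL}_2(4)$ and $\Omega_6^+(2)\cong\mathrm{SL}_4(2)$ are not the natural linear modules. So $k=1$ and $(m,q)=(2,p)$ with $p\ge5$.

Lemma 2.2(b) gives $N=1$. Hence $\mathrm L_3(p)$ has a nontrivial projective representation of degree $p$ in characteristic $r\ne p$. This contradicts the lower bound $p^2-1$ of [LaS].

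*Kind (c).* Lemma 2.2(a) gives $A/O_2(A)\cong\mathrm L_3(2)$, so $9\nmid|K|$. But 3 divides both $|T_e|$ and $|K:T_e|$.

*Kind (d).* In the two $A_1$ cases, the type is P with $q\in\{2,7\}$. The soluble radical of $A$ has order divisible by $3^7$, contradicting Lemma 2.2(a).

For an insoluble torus normaliser, the nonabelian composition factor is $\mathrm U_4(2)$, $\mathrm{Sp}_6(2)$ or $\Omega_8^+(2)$, none of which is allowed, except for two subgroups of $E_8(s)$:
$$(s^2+1)^4.(4\circ2^{1+4}).\mathrm A_6.2,\qquad (s^4\pm s^3+s^2\pm s+1)^2.(5\times\mathrm{SL}_2(5)).$$
In the first, $F^*(A)$ would be a 3-group, but $3\nmid s^2+1$. In the second, $F^*(A)$ would be a 2-group or a 5-group, but the torus order has a prime divisor congruent to 1 modulo 5.

*Kind (e).* The possibilities for $T_e<T$ are as follows, with $r$ odd.

* $3^3{:}\mathrm{SL}_3(3)<F_4(r)$ or $2^{5+10}.\mathrm{SL}_5(2)<E_8(r)$. Here $G=T$ and $K$ is perfect, so $K$ has no subgroup of index 2.
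* $2^3{\cdot}\mathrm{SL}_3(2)<G_2(r)$. Lemma 2.2(b) gives $N=1$. But this extension is non-split, whereas $\bar A$ splits.
* $3^{3+3}{:}\mathrm{SL}_3(3)<E_6^\pm(r)$. Here $O_3(T_{uv})$ is nonabelian of order $3^6$, contradicting Lemma 2.2(b).
* $5^3.\mathrm{SL}_3(5)<E_8(r^a)$, with $a\le2$ and $r\ne2,5$. Lemma 2.2(b) gives $N=1$, so $\mathrm L_4(5)\le T$. But in characteristic other than 5, $\mathrm L_4(5)$ embeds in $E_8$ only for $r=2$ [LS2].

### 5.2. The possible components

In the lists cited above, the components of a maximal subgroup that is not almost simple are of Lie type in characteristic $r$, with two exceptions in $E_8$. The exceptions have layers $\mathrm A_5\times\mathrm A_6$ and $\mathrm A_5\times\mathrm L_2(s)$ with $s\ge7$, and these do not fit Lemma 2.4.

We also have $O_r(D)=1$. Comparing with the lists in Section 2, and using the exceptional isomorphisms of simple groups, leaves these possibilities in cases II–IV.

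* **Type S:** $\bar D$ is $\mathrm A_5$, $\mathrm A_6$, $\mathrm L_2(7)$, $\mathrm L_2(11)$, $\mathrm L_3(4)$, $\mathrm U_3(5)$, or $\Omega^\pm_{2m}(2)$ with $m\ge3$. The last family includes $\mathrm A_8$.
* **Type A:** either $p=2$ and $(\bar D,r)$ is one of
$$(\mathrm A_5,5),\ (\mathrm L_2(7),7),\ (\mathrm A_6,3),\ (\mathrm L_2(8),3),\ (\mathrm U_3(3),3),$$
or $\bar D=\mathrm{SL}_2(r)$ with $r\in\{5,13\}$.

### 5.3. Case II

Suppose that $T$ is classical, with natural module $V$. The nonabelian composition factors of $K$ come from exactly two conjugate components. So $K$ is in class $\mathcal C_2$ or $\mathcal C_7$ with two factors, or has type $O_4^+(s)$ in class $\mathcal C_3$, $\mathcal C_5$ or $\mathcal C_8$.

By the three subgroups lemma, the perfect lift of $C_T(D_1)^\infty$ commutes with the perfect lift $\hat D_1$ of $D_1$. In class $\mathcal C_2$ it therefore preserves the two summands $[V,\hat D_1]$ and $C_V(\hat D_1)$. In the other cases, $V$ is a tensor product over the appropriate field, with $\hat D_1$ absolutely irreducible on the first factor. By Schur's lemma, the lift acts only on the second factor. In all cases $C_T(D_1)^\infty=D_2$, contradicting Lemma 2.4.

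Suppose that $T$ is exceptional. The two factors of the maximal subgroup $A_1A_1<E_7$ are not conjugate. With §5.2, the tables leave three possibilities:
$$D=\mathrm L_3(2)^2\ \text{ or }\ \mathrm A_6^2\ \text{ in }F_4(2),\qquad D=\Omega_8^+(2)^2\ \text{ in }E_8(2).$$
In $F_4(2)$, elements of order 7 and 5 have centralisers $7\times\mathrm L_3(2)$ and $5\times\mathrm S_6$. So again $C_T(D_1)^\infty=D_2$. In $E_8(2)$ we have $|K:D|=12$, whereas Lemma 2.4 requires a divisor of 8.

### 5.4. Case III

Here $T_e=C_T(t)$ has simple layer $D$, and $|C_G(D)|=2$. The group $T$ also contains $Y=H^\infty\cong\bar H^\infty$, and $Y\ge D$. The centralisers of involutory automorphisms are given in [GLS, Table 4.5.1 and Propositions 4.9.1 and 4.9.2]. With §5.2, they leave the following possibilities. An affine $Y$ is allowed only for odd $r$.

| $D$ | $Y$ | $T$ |
|---|---|---|
| $\mathrm A_5$ | $\mathrm A_6,\ \mathrm L_2(11),\ 2^4{:}D$ | $\mathrm L_2(16),\ \mathrm L_2(25),\ \mathrm L_3^\pm(4),\ \mathrm L_3^\pm(5)$ |
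| $\mathrm L_2(7)$ | $\mathrm A_7,\ 2^3{:}D$ | $\mathrm L_2(49),\ \mathrm L_3(4),\ \mathrm L_3^\pm(7)$ |
| $\mathrm A_6$ | $\mathrm A_7,\ \mathrm M_{11},\ 2^4{:}D$ | $\mathrm L_2(81),\ \mathrm L_3^\pm(9),\ \mathrm{Sp}_4(4),\ \mathrm U_4(2),\ \mathrm L_4^\pm(3),\ \mathrm L_5^\pm(2)$ |
| $\mathrm L_2(8)$ | $2^6{:}D$ | $G_2(3)$ |
| $\mathrm U_3(3)$ | $2^6{:}D$ | $\mathrm L_3(9),\ \mathrm U_4(3),\ \mathrm{PSp}_6(3)$ |
| $\mathrm L_2(11)$ | $\mathrm M_{11}$ | $\mathrm L_2(121),\ \mathrm L_3^\pm(11)$ |
| $\mathrm L_3(4)$ | $\mathrm M_{22}$ | $\mathrm L_3(16)$ |
| $\mathrm U_3(5)$ | $\mathrm{HS}$ | $\mathrm L_3(25)$ |
| $\Omega_6^\pm(2)$ | $\mathrm A_9,\ \mathrm{Sp}_6(2)$ | $\mathrm L_4(4),\ \mathrm{PSp}_4(9),\ \mathrm L_4^\pm(3),\ \mathrm L_5^\pm(3)$ |
| $\Omega^\pm_{2m}(2)$, $m\ge4$ | $\mathrm{Sp}_{2m}(2)$ | $\Omega^+_{2m}(4)$ |

We apply Lagrange's theorem together with the following standard facts (see [At] and [KL, §§5.3–5.4]).

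* For odd $s$, the groups $\mathrm L_2(s)$ and $\mathrm L_3^\pm(s)$ have 2-rank 2.
* A faithful linear representation of the 2-transitive group $2^4{:}D$ in odd characteristic has at least 15 weights. So this group does not lie in $\mathrm L_4(3)\cong\Omega_6^+(3)$.
* A nontrivial projective representation of $\mathrm A_7$ has degree at least 4 if $r\ne5$. For $\mathrm M_{11}$ the degree is at least 5, and at least 10 if $r=2$. For $\mathrm M_{22}$, $\mathrm{HS}$, $\mathrm A_9$ and $\mathrm{Sp}_6(2)$ it is at least 6.
* For $m\ge4$, the only faithful $2m$-dimensional module for $\mathrm{Sp}_{2m}(2)$ in characteristic 2 is the natural one. It has no nonzero invariant quadratic form.

Four pairs $(T,D)$ remain.

For $(\mathrm U_3(5),\mathrm A_5)$ and $(\mathrm L_5(2),\mathrm A_6)$, the centralisers $2\times\mathrm S_5$ and $2\times\mathrm S_6$ are not maximal [At].

For $(\mathrm L_3(4),\mathrm A_5)$ we have $Y=\mathrm A_6$, which preserves a hyperoval of $\mathrm{PG}(2,4)$. Here $t$ is a graph automorphism, and $D$ is the Levi subgroup $\mathrm{SL}_2(4)$. Its point orbits have lengths 1, 5 and 15, and the second is a line. So $D$ preserves no hyperoval, a contradiction.

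For $(\mathrm U_4(3),\mathrm A_6)$, the involution $t$ is outer and $|C_T(t)|=720$. Since $|K|=2|\bar A|\le1440$, we have $G=T\langle t\rangle$ and $A\cong C_T(t)$. If $t$ has type $\mathrm{GL}_2(9)$, then $C_T(t)$ lies in a $t$-invariant $\mathrm U_4(2)$, so $K$ is not maximal. Otherwise $t$ has type $O_4^-(3)$ and $A\cong\mathrm M_{10}$. This forces $Y=\mathrm M_{11}$, but $11\nmid|T|$.

### 5.5. Case IV

Since $q>2$, §5.2 leaves three possibilities.

* $D=\mathrm{SL}_2(r)$ with $r\in\{5,13\}$. Then $K$ is the centraliser of the involution of $D$, and its only nonabelian composition factor is $\mathrm L_2(r)$. By [GLS, Table 4.5.1], $T=\mathrm L_3^\pm(r)$. Now $d\in\{9^2,11^2,19^2,29^2,59^2\}$ for $r=5$, and $d=3^6$ for $r=13$. In no case does $d$ divide $|T|$.
* $D=\mathrm{SL}_2(8)\cong{}^2G_2(3)'$ and $r=3$. The lists give $T=G_2(3)$ or ${}^2G_2(3^k)$. So $|T|_2\le2^6$, whereas $|PD|_2=2^9$.
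* $D=\mathrm{SL}_2(4)\cong\mathrm L_2(5)$ and $r=5$. As $D=K^\infty$, the lists restrict $T$ to $\mathrm L_2(5^k)$, $\mathrm L_3^\pm(5)$ and $\mathrm{PSp}_4(5)\cong\Omega_5(5)$. The first two facts in §5.4 show that none of these contains $PD=2^4{:}D$.

This proves the classification statement in Theorem 1.

## 6. The converse and the corollary

**The converse in Theorem 1.** In rows 1–3, the edge-stabilisers are $2\times\mathrm S_{n-2}$, then $2^4{:}\mathrm S_5$ or $2^5{:}\mathrm S_5$, and $2\times\mathrm A_5$. These are insoluble and maximal, and the local actions are 2-transitive.

In row 4, $G_e$ is the maximal subgroup of type $\mathrm{GL}_1(q)\oplus\mathrm{GL}_m(q)$ [KL, BHR]. A hyperplane stabiliser induces at least $\mathrm{ASL}_m(q)$ on the points off the hyperplane, so the local action is 2-transitive.

In rows 5–8, $T_e$ is an insoluble parabolic subgroup. Exactly two subgroups lie strictly between $T_e$ and $T$, and $G_e$ interchanges them. Since $G=TG_e$, the group $G_e$ is maximal. The local action contains a projective special linear group acting on points, so it is 2-transitive. ∎

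**Proof of Corollary 2.** Suppose first that $K$ is almost simple. If $N\ne1$, then $N$ and $N^g$ both contain $\operatorname{soc}K$, although $N\cap N^g$ has prime-power order. So $N=1$, as also observed in [GK]. If $G$ is moreover transitive on 3-arcs, then $d=7$ and $G_v\cong\mathrm A_7$ or $\mathrm S_7$ by [Lu, Lemma 4.1].

Otherwise Theorem 1 applies. The vertex-stabilisers in rows 1–3 are faithful, which proves part 1.

For part 2, the graphs in rows 1 and 2 contain triangles, so they are not 3-arc-transitive. In row 3, $(d-1)^2=100$ does not divide $|A|=60$. The graphs in rows 4, 5 and 7 contain 4-cycles, and a connected 3-arc-transitive graph of valency at least 3 with a 4-cycle is complete bipartite.

In rows 6 and 8, the Levi factor of $T_{uv}$ has two components. One of them acts trivially on $\Gamma(v)$ and nontrivially on $\Gamma(u)$. So $N$ induces on $\Gamma(u)$ an insoluble normal subgroup of the point stabiliser $W{:}\Lambda$. This subgroup contains $W{:}\mathrm{SL}_m(q)$, where $m=2$ in row 8. It is therefore transitive on $\Gamma(u)\setminus\{v\}$, and so $G$ is transitive on 3-arcs. ∎
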